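\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,graphicx,fontawesome}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Empty}{\mathbf{0}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Bool}{\mathbf{2}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\absurd}{\mathsf{absurd}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tr}{\mathsf{tree}}
\newcommand{\y}{\mathsf{y}}
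\newcommand{\lock}{\text{\faLock}}
\newcommand{\rb}{\reflectbox{$\lambda$}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\gd}{\triangleright}

\title{Which Types Can Be Made Tiny Decidably?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley's extension of Martin-L\"of Type Theory makes a chosen closed type $\T$ tiny. We determine, for every $\T$ formed without universes, whether the resulting theory has decidable conversion and type checking. It does exactly when $\N$ cannot be reached from $\T$ by passing to components of sums and codomains of products. When it can be reached, the theory has a judgemental fixed-point operator in the presence of a variable of the empty type. This happens even for some contractible $\T$.
\end{abstract}

\tableofcontents

\section{Introduction}

An object $\T$ is \emph{tiny} when $(\T\to -)$ has a right adjoint $\surd$. Lawvere introduced this adjoint to represent differential forms, and Licata, Orton, Pitts and Spitters used it to build universes of fibrations~\cite{lops}. Riley~\cite{riley} gave it a type theory. There $\surd$ is right adjoint to a context lock, and a variable behind a lock is used by supplying a term of $\T$, called a \emph{key}. He shows that the structural operations preserve typing. He conjectures normalisation, and leaves open the correctness of the algorithm in his prototype type-checker.

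A deliberate feature of his theory is that $\T$ may be an ordinary type, with its own constructors and eliminators. Keys can then take part in computation. We show that this can destroy decidability, and find exactly when it does.

Call a type \emph{universe-free} if it is built from $\Empty,\Unit,\Bool,\N$ and postulated families of types using $\Pi$, $\Sigma$ and $\Id$. The terms occurring in it may be any terms of Martin-L\"of Type Theory. The \emph{targets} of $\prod_{x:A}B$ are those of $B$. The targets of $\sum_{x:A}B$ are those of $A$ and of $B$. Any other universe-free type is its own only target.

\begin{theorem}\label{thm:main}
Let $\T$ be a closed universe-free type. The following are equivalent for the type theory in which $\T$ is tiny.
\begin{enumerate}
\item $\N$ is not a target of $\T$.
\item Conversion is decidable.
\item Type checking is decidable.
\item In every context, every term of type $\N$ is convertible to $S^m(e)$ for some $m$, where $e$ is $0$ or neutral.
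\end{enumerate}
\end{theorem}

Only $\T$ is restricted: the surrounding theory has a hierarchy of universes, large elimination, and the $\eta$-laws for $\Pi,\Sigma,\Unit$ and $\surd$. Thus $\Bool$, $\N\to\Bool$, $(\N\to\N)\to\Bool$ and the infinitesimal interval of a postulated ring all give decidable theories. The contractible type $\sum_{n:\N}\Id(n,0)$ gives a consistent theory that is undecidable and does not normalise. We do not treat the case where $\T$ itself is formed with universes or large elimination.

\paragraph{Related Work.}
The rules for $\surd$ follow the dependent right adjoints of~\cite{drats} and \textsf{FitchTT}~\cite{fitchtt}. Gratzer~\cite{gratzer} proves normalisation for multimodal type theory, where keys are 2-cells of a fixed mode theory and not terms. Decidability for the transpension type is left open in~\cite{transpension}.

Our gluing argument uses Coquand's proof-relevant treatment of universes~\cite{coquand} and the stabilised neutrals of Sterling and Angiuli~\cite{sa}. Their interval has no eliminators, whereas our $\T$ may have them. To accommodate this we require families of natural numbers to be bounded, an idea related to Howard's majorisability~\cite{howard}. Our lattice model interprets types as closure operators, following Scott~\cite{scott} and, for dependent types, Cardelli~\cite{cardelli}. Domain theory is also used to obtain no-confusion without normalisation in~\cite{inversion}.

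\paragraph{Contributions.}
\begin{itemize}
\item In Section~\ref{sec:fix} we build the fixed-point operator. In Section~\ref{sec:lattice} we give a model that separates constructors from each other and from neutrals, and deduce undecidability.
\item In Section~\ref{sec:head} we prove existence and uniqueness of head forms when $\N$ is not a target. In Section~\ref{sec:decide} we deduce decidability.
\item In Section~\ref{sec:app} we return to the applications proposed in~\cite{riley}.
\end{itemize}

\paragraph{Terminology.}
We write $\equiv$ for judgemental equality, or conversion. Types and terms are taken up to $\equiv$, except as inputs to algorithms. We work in classical set theory with Grothendieck universes $V_0\in V_1\in\cdots$.

\section{Contexts and Variables}\label{sec:ctx}

\paragraph{The Theory.}
We present Martin-L\"of Type Theory (MLTT) algebraically, as a category with families with types $\Ty_\ell(\Gamma)$ of each level $\ell$. It has:
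\begin{itemize}
\item $\Pi$, $\Sigma$ and $\Unit$, with $\beta$ and $\eta$;
\item $\Empty$, $\Bool$, $\N$ and $\Id$, with dependent eliminators into all levels and their $\beta$-rules;
\item universes $\U_\ell$ of level $\ell+1$, with natural bijections $\El:\Tm(\Gamma,\U_\ell)\cong\Ty_\ell(\Gamma)$;
\item finitely many postulated families of types $c(\vec a)$ and postulated closed constants.
\end{itemize}
The types $\Empty,\Unit,\Bool,\N,c(\vec a)$ have level $0$, and $\Pi,\Sigma,\Id$ take the maximum level of their arguments.

To make $\T$ tiny we add contexts $\Gamma,\lock$, natural maps $\surd:\Ty_\ell(\Gamma,\lock)\to\Ty_\ell(\Gamma)$, and natural bijections
\[
\Sub((\Delta,i:\T),\Gamma)\cong\Sub(\Delta,(\Gamma,\lock)),\qquad
\Tm((\Gamma,\lock),A)\cong\Tm(\Gamma,\surd A).
\]
The second is written $a\mapsto\lock.a$, with inverse $r\mapsto r^\flat$. For $\Gamma,i:\T\vdash r:\surd A$, Riley's eliminator is $r(\rb i):=r^\flat[\mathsf{unit}]$. Conversely, $r^\flat\equiv r[\mathsf{counit}](\rb i)$.

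This is the presentation by explicit substitutions with which \cite[\S2]{riley} begins. The clauses given there for computing the unit and counit are equations of it.

The syntax is the initial model. No axiom equates contexts, so a context is a list of declarations and locks. Type checking concerns expressions with all implicit arguments supplied, and so reduces to deciding equality of types.

\paragraph{Keys.}
A \emph{key list} $\kappa$ for the part $\Delta$ of a context $\Gamma,\Delta$ consists of a term $\Gamma,\Delta\vdash\kappa_L:\T$ for each lock $L$ of $\Delta$. It determines a substitution $\Gamma,\Delta\to\Gamma$: working from the right, discard each variable and apply the counit at each key. Extending by a telescope gives an \emph{insertion}
$\Gamma,\Delta,\Xi[\kappa]\to\Gamma,\Xi$, whose action we write $t[\kappa]$. If $k$ is a key list for the part of the context after a variable $x$, the keyed variable $x\br{k}$ is $x[k]$.

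Let $P$ be a prefix of $\Gamma,\Xi$ and $k$ a key list for the part after $P$. Put $P^+=P$ if $P\subseteq\Gamma$, and otherwise let $P^+$ be $P$ with $\Delta$ inserted. Define a key list for the part after $P^+$ by
\begin{equation}\label{eq:keys}
k[\kappa]_L=\begin{cases}
k_L[\kappa] & \text{if $L$ is a lock of }\Gamma,\Xi,\\
\kappa_L\big[(k_M[\kappa])_{M\in\Xi}\big] & \text{if $L\in\Delta$ and }P\subseteq\Gamma.
\end{cases}
\end{equation}
Naturality of the counit gives, for $u$ over $P$,
\begin{equation}\label{eq:assoc}
u[k][\kappa]=u\big[k[\kappa]\big]\ \text{ if }P\subseteq\Gamma,\qquad
u[k][\kappa]=u[\kappa]\big[k[\kappa]\big]\ \text{ otherwise.}
\end{equation}
In particular $x\br{k}[\kappa]=x\br{k[\kappa]}$. We write $k_{>Q}$ for the sublist of keys at locks outside a prefix $Q$.

\paragraph{Head Forms.}
\emph{Neutral forms} are generated from keyed variables and constants by application, the projections, $n(\rb i)$, and the eliminators of $\Empty,\Bool,\N,\Id$. Their keys, arguments, motives and branches are arbitrary terms and types. Implicit arguments are recorded as part of the form.

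A \emph{head form} of a type presents it as a type former applied to components, or as $\El(n)$ with $n$ a neutral form. A \emph{base type} is one with head form $\Empty,\Bool,\N,\Id,c(\vec a)$ or $\El(n)$. A head form of a term of base type presents it as a constructor application or as a neutral form. Insertions preserve all these forms.

\section{Fixed Points}\label{sec:fix}

\begin{lemma}\label{lem:retract}
Let $A$ be a universe-free type with target $\N$, in a lock-free context containing $b:\Empty$. There are $s:\N\to A$ and $p:A\to\N$ with $p(s\,n)\equiv n$.
\end{lemma}
\begin{proof}
Induct on $A$; the case $\N$ is trivial. For $\prod_{x:A}B$, put $s\,n=\lambda x.s_{B(x)}n$ and $p\,f=p_{B(a)}(f\,a)$, where $a=\absurd\,b$. For $\sum_{x:A}B$ with $\N$ a target of $A$, put $s\,n=(s_An,\absurd\,b)$ and $p(x,y)=p_Ax$. If $\N$ is a target of $B$, put $s\,n=(a,s_{B(a)}n)$ and $p(x,y)=p_{B(x)}y$.
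\end{proof}

\begin{theorem}\label{thm:fix}
Suppose $\N$ is a target of $\T$. For each $\ell$ there is a term
\[b:\Empty\vdash\fix:\textstyle\prod_{X:\U_\ell}(X\to X)\to X\qquad\text{with}\qquad\fix\,X\,g\equiv g(\fix\,X\,g).\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:retract} gives $s_b$ and $p_b$ for $\T$, with $b$ their only free variable. Let $C$ be the closed type $\prod_{X:\U_\ell}\Empty\to(X\to X)\to X$. Define a closed function $F:\N\to\surd C$ by recursion:
\begin{align*}
F(0)&:=\lock.\,\lambda X\,b'\,g.\ \absurd\,b',\\
F(S\,m)&:=\lock.\,\lambda X\,b'\,g.\ g\big(F(m)[u](\rb l)\,X\,b'\,g\big),
\qquad u:=s_{b'}(S(p_{b'}\,l)).
\end{align*}
The result of the recursive call is a variable behind the lock, and we open it with the key $u$. This key is well formed because $b'$ and $l$ are bound after the lock.

Put $\Omega:=F(S(p_b\,j))(\rb j):C$. Since $F$ and $p$ are closed, $F(p_b\,j)[u]\equiv F(p_{b\br{u}}\,j\br{u})$. The unit binding $j$ sends $b\br u$ to $b$ and $j\br u$ to $u$. The two $\beta$-rules therefore give
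\[\Omega\equiv\lambda X\,b'\,g.\ g\big(F(p_b\,u)(\rb l)\,X\,b'\,g\big).\]
When $b'$ is instantiated to $b$ we have $p_b\,u\equiv S(p_b\,l)$, so $F(p_b\,u)(\rb l)$ is $\Omega$ again. Hence $\Omega\,X\,b\,g\equiv g(\Omega\,X\,b\,g)$. Take $\fix\,X\,g:=\Omega\,X\,b\,g$.
\end{proof}

The key restores the successor that the recursor has just removed. To deduce undecidability we must know that conversion does not collapse in the context $b:\Empty$.

\section{A Lattice Model}\label{sec:lattice}

In this section $\T$ is any closed universe-free type.

\paragraph{The Category.}
Let $\mathcal L$ be the cartesian closed category of complete lattices and Scott-continuous maps. Put $O=\{\bot<\top\}$ and $K=(O\times O)^\omega$. Using $K\cong O\times O\times K$, we write elements of $K$ as $k=(k_0,k_1,k')$. To each universe-free $A$ assign a lattice $A^\circ$: interpret $\Unit,\Sigma,\Pi$ by the terminal lattice, products and function spaces, ignoring dependency, and every other former by $K$.

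Consider the full subcategory of $\mathcal L$ on the powers $(\T^\circ)^n$. Let $\mathcal K$ consist of the presheaves $F$ of complete lattices on it for which the restriction $x\sigma$ preserves all joins and $\top$ in $x$, and is continuous in $\sigma$. Morphisms are natural families of continuous maps.

The hom-sets are complete lattices under the pointwise order, and composition is continuous. Products are pointwise, and $G^F(n)=\mathcal K(\y n\times F,G)$ defines exponentials. The functor $N:\mathcal L\to\mathcal K$ given by $NL(n)=\mathcal L((\T^\circ)^n,L)$ preserves products and exponentials, since a map into $NL$ is determined by its component at $0$. We have $N\T^\circ=\y1$ and $F^{\y1}(n)\cong F(n+1)$. Hence
\[\surd G(n):=\mathcal K\big((\y n)^{\y1},G\big)\]
is right adjoint to $(-)^{\y 1}$, and transposition is an order isomorphism. We write $\varepsilon$ for the counit.

We use the following form of the inverse limit construction~\cite{sp}. Take a category enriched in pointed cpos, with $\bot\circ f=\bot$, a terminal object, and limits of chains of projections. Then every locally continuous mixed-variance functor $H$ has a solution $D\cong H(D,D)$ whose identity is the join of the maps $\pi_0=\bot$, $\pi_{n+1}=H(\pi_n,\pi_n)$.

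The required limits exist pointwise in $\mathcal K$. Restriction preserves joins in such a limit because $\bigvee_\alpha x^\alpha=\bigvee_ne_n(\bigvee_\alpha x^\alpha_n)$, where the $e_n$ are the embeddings. So we obtain
\[D\cong D^D\times(D\times D)\times\surd D\times NK.\]

Let the \emph{guard} $\gd:NO\times D\to D$ be the least morphism that acts on the four factors as follows. It acts pointwise on $D^D$ and componentwise on $D\times D$. On $NK$ it is induced by $\top\gd k=k$ and $\bot\gd k=\bot$. On $\surd D$ it is determined by transposition from
\[\varepsilon(\lambda i.\,o(i)\gd r(i))=o(\bot)\gd\varepsilon(\lambda i.\,r(i)).\]
Induction on the approximants gives $\bot\gd x=\bot$, $\top\gd x\le x$ and $o\gd(o\gd x)=o\gd x$. The $n$th approximant of $\top\gd-$ dominates $\pi_n$, so in fact $\top\gd x=x$.

\paragraph{Types.}
A \emph{closure} is an idempotent above the identity. The map
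\[V(c)(x)=\text{the least $y$ with }y=x\vee c(y)\]
is a closure on $D^D$ whose fixed points are the closures on $D$. A closure on one of the four factors gives a closure on $D$ with isomorphic image, by putting $\top$ in the other factors. We use this silently.

Contexts are objects of $\mathcal K$. A type over $\Gamma$, of any level, is a map $A:\Gamma\to D^D$ fixed by $V$. A term of $A$ is a map $a:\Gamma\to D$ with $A(\gamma)(a\gamma)=a\gamma$. The extended context is the image of the corresponding idempotent on $\Gamma\times D$.

Interpret each $\U_\ell$ by $V$, the type $\Unit$ by the constant $\top$, and $\Pi$ and $\Sigma$ by
\[f\mapsto\lambda x.\,B(Ax)(f(Ax)),\qquad(x,y)\mapsto(Ax,B(Ax)\,y).\]
Their images have the required universal properties, so $\beta$ and $\eta$ hold.

Interpret $\Empty,\Bool,\N,\Id$ and the postulated families by the identity of $NK$. Put
\[0=\true=\refl=(\top,\bot,\bot),\qquad S\,k=(\bot,\top,k),\qquad\false=S\bot.\]
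The recursor with motive $Q$ is the least solution of
\[\mathsf{rec}(k)=Q(k)\big((k_0\gd z)\vee(k_1\gd s(k',\mathsf{rec}(k')))\big).\]
The other eliminators are the same expression with two, one or no branches and no recursion. The $\beta$-rules follow from the guard laws. Interpret each constant by the least element of its type.

This is a model of MLTT. By induction, a universe-free type $A$ denotes a constant closure with image $NA^\circ$. So extension by $\T$ is product with $\y1$, and we interpret $\Gamma,\lock$ by $\Gamma^{\y1}$.

For $A$ over $\Gamma^{\y1}$, define $\surd A:\Gamma\times\surd D\to\surd D$ as the transpose of $(\gamma,r)\mapsto A(\gamma)(\varepsilon r)$. This is a family of closures, natural in $\Gamma$. It fixes $r:\Gamma\to\surd D$ exactly when $A$ fixes the transpose of $r$. We therefore have a model of the whole theory.

\begin{proposition}[No confusion]\label{prop:noconf}
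In every context, $\true\not\equiv\false$, $0\not\equiv S\,n$ and $\Bool\not\equiv\Unit$. No neutral form of type $\Bool$, $\N$ or $\Id$ is convertible to a constructor application.
\end{proposition}
\begin{proof}
Evaluate at the least element of the context $\Gamma$. The first assertions are immediate.

For the last, let $n:A$ be a neutral form in $\Gamma,i_1,\dots,i_m:\T$, regarded as a morphism out of $\y m$. Let $o_m:\y m\to NO$ be induced by the continuous test ``$\vec\imath\ne\bot$''. We prove by induction on $n$ that
\[n=A(o_m\gd n).\]
Constants and keyed variables of $\Gamma$ denote the least element $A(\bot)$, which satisfies this equation. For a variable $i_j$, both sides are maps into $N\T^\circ$, so we may check at points. There it holds both when $\vec\imath=\bot$ and when $\vec\imath\ne\bot$.

The equation passes through application and projection because the guard acts pointwise. It passes through $n(\rb i)$ because $o_{m+1}(\vec\imath,\bot)=o_m(\vec\imath)$.

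For an eliminator, the scrutinee $k$ has $k_0,k_1\le o_m$ by induction. The result is $A(y)$, with $y$ a join of terms guarded by $k_0$ or $k_1$. Idempotence of the guard gives $y\le o_m\gd A(y)\le A(y)$. Applying $A$ gives the equation.

For $m=0$ we obtain $n=A(\bot)$. In $K$ this is $\bot$, and no constructor takes that value.
\end{proof}

\begin{theorem}\label{thm:undec}
If $\N$ is a target of $\T$, then conditions 2, 3 and 4 of Theorem~\ref{thm:main} all fail.
\end{theorem}
\begin{proof}
Work in the context $b:\Empty$. Given a Turing machine $e$, use $\fix$ at $\N\to\N$ and primitive recursion to write a term $t_e:\N$ that searches for a halting time of $e$ and returns the output. If $e$ outputs $0$ then $t_e\equiv0$. If $e$ outputs $1$ then $t_e\equiv S\,0\not\equiv0$. These two sets of machines are recursively inseparable, so conversion is undecidable.

Define $Q(0)=\Bool$ and $Q(S\,n)=\Unit$ by large elimination. Checking $\true:Q(t_e)$ separates the same two sets, so type checking is undecidable.

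Finally, suppose $\fix\,\N\,S\equiv S^m(e)$ with $e$ zero or neutral. Then $S^m(e)\equiv S^{m+1}(e)$. Taking predecessors gives $e\equiv S\,e$, contrary to Proposition~\ref{prop:noconf}.
\end{proof}

\section{Head Forms}\label{sec:head}

From now on, $\N$ is not a target of $\T$.

\subsection{Certificates}

Equation~\eqref{eq:keys} applies further insertions to the keys being inserted, so it is not a structural recursion. We obtain one by allowing the insertions on a key to be left unevaluated.

An \emph{object} is a type, a term or a neutral form. A \emph{view} of an object exposes one layer of it, leaving a list of \emph{components}.
\begin{itemize}
\item A view of a type is a head form. The view of a neutral form is its outermost rule.
\item A term of type $\Pi$, $\Sigma$, $\Unit$ or $\surd$ is viewed as its $\eta$-expansion. A term $t:\U_\ell$ is viewed as the type $\El\,t$.
\item A view of a term of base type $A$ is a head form of the term, with $A$ as an additional component.
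\end{itemize}

\begin{definition}
A \emph{certificate} for an object is a finite derivation, consisting of a view and certificates for its components, with one exception. At $x\br k$ we give a \emph{key certificate} for $k$. This has, for each lock $L$ of $k$, an \emph{entry} $(P_L,u_L)$, where $P_L$ is a prefix of the context containing $L$, the term $P_L\vdash u_L:\T$ is certified, and
\[k_L\equiv u_L[k_{>P_L}].\]
A certificate is \emph{nested} if, in all its key certificates, $P_M\subseteq P_L$ whenever $M$ is a lock of $P_L$ after $L$. An object is \emph{good} if it has a nested certificate.
\end{definition}

A list of good keys has a nested key certificate, with every prefix the whole context.

\begin{lemma}\label{lem:insert}
A certificate for $t$ and a key certificate for $\kappa$ give a certificate for $t[\kappa]$, which is nested if they are.
\end{lemma}
\begin{proof}
Recurse on the certificate of $t$. Insertion commutes with views. At a keyed variable, keep each entry $(P,u)$ with $P\subseteq\Gamma$, and replace each other entry by $(P^+,u[\kappa])$. If the variable lies in $\Gamma$, add the entries of $\kappa$ unchanged. The required equations are instances of~\eqref{eq:assoc}.

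Each new entry has its prefix inside $\Gamma,\Delta$, and each old prefix contains all of $\Delta$ or none of it. So nesting is preserved.
\end{proof}

\subsection{Worlds}

Let $\mathcal C$ be the category of contexts and substitutions. Let $\mathcal R$ have the same objects, with lists of good keys as its morphisms $\Gamma,\Delta\to\Gamma$. These compose by~\eqref{eq:keys} and Lemma~\ref{lem:insert}.

A \emph{world} $W=(Y,X)$ consists of a presheaf $Y$ on $\mathcal C$, a nonempty presheaf $X$ on $\mathcal R$, both $V_0$-small, and a natural map from $X$ to the restriction of $Y$. Morphisms are commuting pairs of natural maps.

The elements of $X$ are the \emph{points} of $W$. Points in $X(\Theta)$ correspond to morphisms into $W$ from $\y\Theta=(\mathcal C(-,\Theta),\mathcal R(-,\Theta))$. A subpresheaf $\varphi\subseteq Y$ with at least one point over it defines a subworld $W|\varphi$. A type \emph{at $W$} is a natural map $Y\to\Ty_\ell$, and similarly for terms and substitutions.

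\begin{definition}
A \emph{frontier} on $W$ is a sieve $\Phi$ containing finitely many subworlds $W|\varphi_j$, its \emph{pieces}, such that every point in $\Phi$ lies in a piece.
\end{definition}

Frontiers are stable under pullback: pull back the pieces and discard those without points.

\begin{definition}
A \emph{semantic type} $A^*$ over a type $A$ of level $\ell$ at $W$ consists of the following.
\begin{enumerate}
\item[(a)] A presheaf on the worlds over $W$, with values in $V_{\ell+1}$, whose elements lie naturally over terms of $A$.
\item[(b)] For each point $x$, a head form $\hd(x)$ of $Ax$ with good components.
\item[(c)] The property that every element at a point lies over a good term.
\item[(d)] A \emph{reflection} operation. Let $t$ be a term of $A$ at $W'\to W$. A \emph{stuck datum} $(\Phi,v,\nu)$ for $t$ consists of a frontier $\Phi$ on $W'$, a natural section $v$ of $A^*$ on $\Phi$ lying over $t$, and a good neutral form $\nu(x)$ of $tx$ for each point $x\notin\Phi$. Reflection gives an element $\up(\Phi,v,\nu)$ over $t$, natural in $W'$, which equals $v(\id)$ if $\id\in\Phi$.
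\end{enumerate}
\end{definition}

Semantic types restrict by precomposition. No naturality is required of $\hd$ or $\nu$. The last variable $z$ of a context gives an element $\up z$ at the corresponding point world, using the empty frontier and $\nu(k)=z\br k$.

We build a model displayed over the syntax. A context over $\Gamma$ is a presheaf $G$ on worlds whose elements lie naturally over substitutions into $\Gamma$. Its types and terms assign semantic types and their elements naturally to the elements of $G$. Context extension is dependent sum. All the constructions below commute with restriction, and so with substitution.

\paragraph{Products and Sums.}
These are the usual presheaf constructions. An element of a product at $W$ is a natural family $f(\sigma,a)$, for $\sigma:W'\to W$ and $a\in A^*(W')$, lying over the applications of a term. Elements of sums are pairs, and $\Unit$ is a singleton.

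For (b), the codomain is good because we may instantiate it at $\up z$ in the world $\y(\Theta,z:A)$. Applying $f$ to $\up z$ likewise gives (c).

Reflection at a product sends $(\sigma,a)$ to the reflection in $B^*(a)$ of the restricted datum, with $v$ and $\nu$ applied to $a$. The resulting neutrals are good by (c) for $A^*$. At a sum, reflect the first projection of the datum and then the second.

\paragraph{Base Types.}
A \emph{marking} of a term $t$ assigns to each point $x$ a head form of $tx$, which is either a constructor without components or a good neutral form.
\begin{itemize}
\item The elements of $\Empty$, $\Bool$ and $c(\vec a)$ are markings.
\item An element of $\N$ assigns to each point a presentation $tx\equiv S^m(e)$, with $e$ zero or a good neutral form. We require $m$ to be \emph{bounded} over all points, and also call this a marking.
\item An element of $\Id(a,b)$ is a marking of a term $e$ for which the sieve
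\[\Phi_e=\{\sigma\mid a\sigma=b\sigma\text{ and }e\sigma\equiv\refl\}\]
is a frontier containing all points marked $\refl$. Here $a\sigma=b\sigma$ is equality of semantic elements.
\end{itemize}
Conditions (b) and (c) are clear. Reflection marks $x\in\Phi$ as $v(x)$ marks the identity point, and marks $x\notin\Phi$ by $\nu(x)$.

For $\N$ this is bounded, because $\Phi$ has finitely many pieces and $v$ is bounded on each. For $\Id$, Proposition~\ref{prop:noconf} shows that every point of $\Phi_e$ lies in a piece of $\Phi$. On each piece $v$ supplies finitely many pieces for $\Phi_e$, so $\Phi_e$ is a frontier. It contains the points marked $\refl$, since these also lie in pieces of $\Phi$.

Eliminators are defined by reflection in the motive. For a scrutinee $t$ of type $\Bool$ or $\N$, let $\Phi$ consist of the morphisms along which $t$ becomes an application of one fixed constructor. This is a disjoint union of two sieves. Its pieces are the subpresheaves on which $t$ has each constructor, when these have points. For $\Id$ take $\Phi=\Phi_e$, and for $\Empty$ take the empty frontier.

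On $\Phi$, Proposition~\ref{prop:noconf} forces the marking to be that of the constructor in question, so the corresponding branch defines $v$. In the successor case the scrutinee is $S\,t'$, where $t'$ has a strictly smaller maximal $m$. The recursive call and its naturality are therefore available by induction on this maximum.

Points outside $\Phi$ are marked neutral, and $\nu$ applies the eliminator to that neutral. The motive and branches are good by (b) and (c) at reflected variables. On a constructor we have $\id\in\Phi$, which gives the $\beta$-rules. Postulated constants are reflected with empty frontier.

\paragraph{Universes.}
The elements of $\U_\ell$ over $t$ are the semantic types over $\El\,t$. These form a set in $V_{\ell+2}$, and (c) follows from their condition (b).

To reflect $(\Phi,v,\nu)$ we must construct a semantic type. On $\Phi$, let it be $v$, with all its structure. At $\sigma\notin\Phi$, an element over a term $a$ is a pair consisting of
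\begin{itemize}
\item a natural section over $a$ of the types $v$ on $\sigma^*\Phi$, and
\item a good neutral form of $ax$ at each point $x\notin\sigma^*\Phi$.
\end{itemize}
Restriction into $\Phi$ evaluates the section. At points outside $\Phi$ put $\hd(x)=\El(\nu(x))$. Condition (c) holds there since both the term and its type are good neutrals.

To reflect a datum $(\Psi,w,\mu)$ in this new type, form the section by reflecting in the types $v$. At a point $x\notin\sigma^*\Phi$, use the neutral recorded by $w(x)$ if $x\in\Psi$, and use $\mu(x)$ otherwise. If $\id\in\Psi$, both parts are those of $w(\id)$, as required.

We have now interpreted MLTT, and in particular have a closed semantic type $\T^*$. The next lemma is the only use of the hypothesis on targets.

\begin{lemma}\label{lem:rep}
The presheaf $\T^*$ is represented by a world.
\end{lemma}
\begin{proof}
We show by induction that every interpretation $A^*$ of a universe-free type has these properties.
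\begin{enumerate}
\item[(i)] An element is determined by its term and its restrictions to points.
\item[(ii)] Its values at the worlds $\y\Theta$ are $V_0$-small up to bijection.
\item[(iii)] If $\N$ is not a target of $A$, then every term with an $\mathcal R$-natural family of elements over it at the points comes from an element.
\end{enumerate}
A natural family of markings at the points is the same as a marking. This gives (i) and (ii) at base types, and (iii) for $\Empty,\Bool,c(\vec a)$.

For (iii) at $\Id(a,b)$, let $\varphi$ be the subpresheaf on which the endpoints are convertible and $e\equiv\refl$. Its points are exactly those marked $\refl$, by Proposition~\ref{prop:noconf}. At these points $a$ and $b$ agree. If there are any, (i) for the underlying type gives $a=b$ on $W|\varphi$, which then serves as the single piece of $\Phi_e$.

Sums are treated one component at a time. For products, $f(\sigma,a)$ restricts at a point $x$ to $(f\sigma x)(\id,ax)$. With the induction hypotheses this gives (i) and (ii). For (iii), given a family $f_x$, use (iii) for the codomain to define $f(\sigma,a)$ from the family $f_{\sigma x}(\id,ax)$. By (i), this is natural and restricts to the given $f_x$. Note that (iii) is not needed for the domain.

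Thus $\T^*$ is represented by $(\Tm(-,\T),\ \Theta\mapsto\T^*(\y\Theta))$, which has the point $\up i$.
\end{proof}

We also write $\T^*$ for this world. Each point $x$ of $W$ at $\Theta$ gives a \emph{generic instance} $x^+=(x,\up i)$, a point of $W\times\T^*$ at $\Theta,i:\T$. In particular this product is a world. The counit lifts to a morphism
\[\mathsf c:\y(\Theta,\lock)\times\T^*\to\y\Theta,\]
which adds the given element of $\T^*$ to a key list. The added key is good by (c).

\paragraph{The Amazing Right Adjoint.}
Put $(G,\lock)(W)=G(W\times\T^*)$. By Lemma~\ref{lem:rep} this is right adjoint to extension by $\T^*$, over the syntactic adjunction.

Let $A^*$ be a type over $G,\lock$ and let $\gamma\in G(W)$. An element of $\surd A^*$ over $r$ is a family, natural in $W'$, assigning to each $\sigma:W'\times\T^*\to W$ an element of $A^*(\gamma\sigma)$ over $(r\sigma)(\rb i)$. A term $a$ of $A^*$ gives the family $\sigma\mapsto a(\gamma\sigma)$. Evaluation at the identity of $W'\times\T^*$ is inverse to this, so $\beta$ and $\eta$ hold. Conditions (b) and (c) follow by taking $\sigma=x\circ\mathsf c$ at a point $x$.

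To reflect $(\Phi,v,\nu)$, at each $\sigma$ we reflect in $A^*(\gamma\sigma)$ the datum
\[\Phi'=\{\theta\mid\sigma\circ(\theta\times\T^*)\in\Phi\},\qquad
v'(\theta)=v(\sigma\circ(\theta\times\T^*))(\id),\qquad
\nu'(x)=\nu(\sigma x^+)(\rb i).\]
We check that this is a stuck datum. For each piece $\varphi_j$ of $\Phi$, let $\varphi'_j$ consist of those $y$ with $\sigma(y,i)\in\varphi_j$ for a fresh variable $i$. Every pair $(y,k)$ is a substitution instance of $(y,i)$. Hence $W'|\varphi'_j$ belongs to $\Phi'$ whenever it has a point.

If $\sigma x^+\in\Phi$, then $x$ lies in some $\varphi'_j$, and so $x\in\Phi'$. Conversely, $x\in\Phi'$ implies $\sigma x^+\in\Phi$. Therefore $\Phi'$ is a frontier and $\nu'$ is defined at all points outside it. The construction is natural, and returns $v(\id)$ when $\id\in\Phi$. This completes the model.

\begin{theorem}\label{thm:head}
Every object is good. Every type, and every term of base type, has a unique head form. Condition 4 of Theorem~\ref{thm:main} holds.
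\end{theorem}
\begin{proof}
Initiality gives a section $\br-$ of the displayed model. Define $\gamma_\Gamma\in\br\Gamma(\y\Gamma)$ over the identity by induction on $\Gamma$. For a variable $z$, weaken and add $\up z$. For a lock, restrict along $\mathsf c$. Evaluating at $\gamma_\Gamma$ and using (b) and (c) proves goodness and the existence of head forms. The markings at $\N$ give condition 4.

For uniqueness we show that evaluation recovers any given head form. If a type is a former applied to components, then $\hd(\id)$ is that form by construction. So such forms are unique among themselves.

Now let $n$ be a neutral form in $\Gamma,i_1,\dots,i_m:\T$. Evaluate it in the world $\y\Gamma\times(\T^*)^m$, at $\gamma_\Gamma$ and the projections. Let $g=\id^{+\cdots+}$, a point over the identity substitution. Call $n$ a \emph{path} if it consists of some $i_j$ followed only by applications and projections. We claim:
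\begin{quote}
If $n$ is not a path, its value is $\up(\Phi,v,\nu)$ with $g\notin\Phi$ and $\nu(g)=n$. If $n$ is a path, the same is true after restriction to $g$.
\end{quote}
We induct on $n$. The claim is immediate for constants, and $i_j$ restricts at $g$ to a weakening of $\up i_j$. The value of $x\br k$, for $x\in\Gamma$, is the restriction of $\up x$ along a composite of weakenings and maps $\mathsf c$ evaluated at the keys. This composite sends $g$ to the list $k$, so the claim holds.

Applications and projections preserve the claim by the definition of reflection. For an eliminator, the scrutinee is marked at $g$ by its own neutral form. So $g\notin\Phi$ by Proposition~\ref{prop:noconf}, and $\nu(g)$ is as claimed.

Finally consider $n(\rb i)$. By the uniqueness already shown, the type of a path is an instance of a subexpression of $\T$, and so is not a $\surd$-type. Thus $n$ is not a path. The claim for $n$ at $g^+$ gives the claim for $n(\rb i)$ at $g$, by the definitions of $\Phi'$ and $\nu'$.

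Take $m=0$. A neutral type is recovered as $\hd(\id)$. A neutral of base type is then recovered as the neutral recorded at the identity point. Values depend only on conversion classes, so these forms are unique. Constructor forms are handled by Proposition~\ref{prop:noconf} and injectivity of $S$.
\end{proof}

\section{Deciding Equality}\label{sec:decide}

Every object now has a unique view. Unfolding views repeatedly, including inside keys, gives a tree $\tr(t)$, which we do not assume to be finite. We show that it determines $t$.

A \emph{tree} lives over a \emph{scope}, a list of names of variables and locks. A node is either an operator, whose finitely many children may bind variables or a lock, or a variable $x\br\tau$ with one child for each lock after $x$. Trees need not be well typed.

Insertion acts on trees by commuting with operators and using~\eqref{eq:keys} at variables. \emph{Erasing} a set $Z$ of locks, written $\delta_Z$, deletes those locks and their keys but retains all variables. Appendix~\ref{app} shows that insertion is well defined, satisfies~\eqref{eq:assoc}, and obeys
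\begin{equation}\label{eq:erase}
\delta_Z(\tau[\kappa])=(\delta_Z\tau)[\delta_Z\kappa].
\end{equation}
In particular, erasing the inserted locks from $\tau[\kappa]$ returns $\tau$. Uniqueness of views and induction on depth give $\tr(t[\kappa])=\tr(t)[\tr(\kappa)]$.

Given a key list $\tau$ of trees, call a prefix $P\ni L$ \emph{admissible at $L$} if $\tau_L=\omega[\tau_{>P}]$ for some tree $\omega$ over $P$. This \emph{witness} $\omega$ is unique, by erasure. The whole scope is admissible, and so is the prefix of any entry in a certificate. A certificate is \emph{canonical} if all its entries use shortest admissible prefixes.

\begin{lemma}\label{lem:prefix}
Let $L$ be a lock of $\tau$, with shortest admissible prefix $P$ and witness $\omega$. In $\tau[\kappa]$ its shortest admissible prefix is $P^+$. The witness is $\omega$ if $P\subseteq\Gamma$, and $\omega[\kappa]$ otherwise. Each inserted lock has the same shortest prefix and witness as in $\kappa$.

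Consequently, Lemma~\ref{lem:insert} preserves canonical certificates.
\end{lemma}
\begin{proof}
By~\eqref{eq:assoc}, $P^+$ is admissible with the stated witness. Suppose $Q$ is also admissible, with witness $\omega'$. Erase the locks of $\Delta$. By~\eqref{eq:erase},
\[\tau_L=(\delta\omega')[\tau_{>Q\setminus\Delta}].\]
No variable of $\Delta$ occurs on the left, so none occurs in $\delta\omega'$. Hence $Q\setminus\Delta$ is admissible for $\tau$. Thus $P\subseteq Q\setminus\Delta$, which implies $P^+\subseteq Q$.

The keys at inserted locks are obtained from $\kappa$ by inserting $\Xi$ at the end of its scope. So the statement about them is an instance of the case just proved.
\end{proof}

We will use the following construction twice. Suppose $k$ has a key certificate, $P\subseteq Q$ are prefixes, and the entries at the locks of $Q\setminus P$ have their prefixes inside $Q$. Read from right to left, these entries certify a key list $\kappa$ for $Q\setminus P$ in the context $Q$. By~\eqref{eq:assoc},
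\begin{equation}\label{eq:split}
k_{>P}=\kappa[k_{>Q}],\qquad u[k_{>P}]=u[\kappa][k_{>Q}]\quad\text{for $u$ over $P$.}
\end{equation}
If the entries were canonical for $k$, they are canonical for $\kappa$, by Lemma~\ref{lem:prefix}.

\begin{lemma}[Comparison]\label{lem:compare}
Let $s$ and $t$ be objects of the same kind in the same context, and of the same type if they are terms. If $s$ has a canonical certificate and $\tr(s)=\tr(t)$, then $s$ and $t$ are equal.
\end{lemma}
\begin{proof}
Induct on a nested certificate of $t$, for all $s$. At an operator, compare the components in order, beginning with the inner neutral in an elimination. Uniqueness of head forms determines the implicit arguments. So each pair of components has the same context and type once the earlier pairs are known to be equal.

At keyed variables $x\br k$ and $x\br{k'}$, compare keys from right to left. Let the entries at $L$ be $(P,u)$ for $s$ and $(Q,v)$ for $t$. Minimality gives $P\subseteq Q$. For a lock $M$ in $Q\setminus P$, the prefix used by $s$ is contained in that used by $t$, and the latter is contained in $Q$ by nesting.

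We therefore obtain $\kappa$ as in~\eqref{eq:split}, and $u[\kappa]$ has a canonical certificate by Lemma~\ref{lem:prefix}. Erasing the locks outside $Q$ from $\tr(k_L)=\tr(k'_L)$ gives $\tr(u[\kappa])=\tr(v)$. The induction hypothesis for $v$ gives $u[\kappa]\equiv v$. The later keys already agree, so
\[k_L\equiv u[\kappa][k_{>Q}]\equiv v[k'_{>Q}]\equiv k'_L.\qedhere\]
\end{proof}

By erasure, we obtain a cancellation rule:
\begin{equation}\label{eq:cancel}
\text{if $s$ has a canonical certificate and $s[\kappa]\equiv t[\kappa]$, then $s\equiv t$.}
\end{equation}

\begin{lemma}[Strengthening]\label{lem:strong}
Let $t$ be an object in $\Gamma,\Delta,\Xi[\kappa]$ with a canonical certificate. Suppose $\tr(t)=\omega[\tr(\kappa)]$ for a tree $\omega$ over $\Gamma,\Xi$. If $t$ is a term, suppose its type is $A[\kappa]$.

Then $t\equiv t_0[\kappa]$ for an object $t_0$ in $\Gamma,\Xi$, of type $A$ if it is a term, that has tree $\omega$ and a canonical certificate.
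\end{lemma}
\begin{proof}
Induct on the certificate, for all $\Xi$. It suffices to construct $t_0$ with tree $\omega$ and a canonical certificate, since Lemma~\ref{lem:compare} then gives the equation.

Suppose $\omega=x\br\tau$. For each lock $L$ of $\tau$, take the shortest admissible prefix $P_L$ and its witness $\omega_L$. By Lemma~\ref{lem:prefix}, the entry of $t$ at $L$ is $(P_L^+,u')$, where $u'$ has tree $\omega_L$ or $\omega_L[\tr(\kappa)]$. In the first case put $u_L=u'$. In the second, obtain $u_L$ from the induction hypothesis at type $\T$. The entries $(P_L,u_L)$ canonically certify a key list $k$ with tree $\tau$. Take $t_0=x\br k$.

At an operator, strengthen the components in order. Any type $B$ has a head form, and by uniqueness it has the same outer former as $B[\kappa]$. Apply this to $A$, and to the type of the strengthened inner neutral in an elimination. It shows that the same rule is applicable over $\Gamma,\Xi$. It also shows that the context and type of the next component are obtained by insertion, so the induction hypothesis applies.

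Equations between arbitrary types or terms need checking only for terms of base type. There the view records the type as a component. It strengthens to a canonically certified $A_0$ with $A_0[\kappa]\equiv A[\kappa]$, so $A_0\equiv A$ by~\eqref{eq:cancel}. For a neutral, the same argument identifies $A_0$ with the type of the strengthened neutral. For $\refl$, the endpoints in $A_0$ are canonically certified and equal after insertion, so they are equal by~\eqref{eq:cancel}.
\end{proof}

\begin{proposition}\label{prop:canon}
Every object has a canonical certificate.
\end{proposition}
\begin{proof}
Induct on a nested certificate. Only keyed variables $x\br k$ require work. Replace their entries by canonical ones from right to left; no prefix grows in this process.

Let the entry at $L$ be $(Q,v)$. By induction $v$ has a canonical certificate. Let $P\subseteq Q$ be the shortest admissible prefix, with witness $\omega$. By the original nesting, the entries at the locks of $Q\setminus P$ have prefixes inside $Q$. So they define $\kappa$ as in~\eqref{eq:split}.

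Erasing the locks outside $Q$ from $\tr(k_L)=\omega[\tr(k_{>P})]$ gives $\tr(v)=\omega[\tr(\kappa)]$. Lemma~\ref{lem:strong} provides a canonically certified $u$ over $P$ with $v\equiv u[\kappa]$. Then $k_L\equiv u[k_{>P}]$, and $(P,u)$ is the required entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:undec} and~\ref{thm:head}, it remains to decide conversion when $\N$ is not a target. Type checking then follows as in Section~\ref{sec:ctx}.

By Proposition~\ref{prop:canon} and Lemma~\ref{lem:compare}, two types, or two terms of the same type, are convertible exactly when their trees agree. The view of an object can be computed by enumerating derivations, since it exists and is unique. Hence its tree can be computed to any finite depth.

Search simultaneously for a derivation of $s\equiv t$ and for a depth at which the two trees differ. Exactly one search succeeds.
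\end{proof}

\section{Applications}\label{sec:app}

\paragraph{Synthetic Differential Geometry.}
Postulate a type $R$, with ring operations as constants and ring laws as identifications. The targets of $\sum_{x:R}\Id(x^2,0)$ are $R$ and an identity type. Making it tiny therefore gives a decidable theory, although its second component can be eliminated by path induction. The same holds for each of the infinitesimal types $D(n)\subseteq R^n$. It also holds for the postulated interval and the postulated type of variables in the other applications of~\cite{riley}.

\paragraph{Contractible Types.}
With no postulates, take $\T=\sum_{n:\N}\Id(n,0)$ or $\T=(\Empty\to\N)$. Each denotes a singleton in the set model. We may then interpret the lock as $(-)^\T$ and $\surd A$ as $A$ at constant functions, so these theories are consistent. They are undecidable by Theorem~\ref{thm:undec}, whereas $\T=\Unit$ is decidable. Decidability is therefore not invariant under equivalence of the tiny type, and requiring $\T$ to be tiny in the intended model does not ensure it.

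\paragraph{Implementation.}
When $\N$ is a target, no sound and complete type-checker terminates on all inputs. An implementation can exclude this case by inspecting $\T$. In the remaining cases our procedure works by enumeration, and we make no claim about its efficiency or about the particular algorithm in Riley's prototype.

\begin{thebibliography}{99}
\bibitem{drats} L.~Birkedal, R.~Clouston, B.~Mannaa, R.~E.~M\o gelberg, A.~M.~Pitts and B.~Spitters. Modal dependent type theory and dependent right adjoints. \emph{Math. Struct. Comput. Sci.} 30, 2020.
\bibitem{cardelli} L.~Cardelli. A polymorphic $\lambda$-calculus with Type:Type. DEC SRC Research Report 10, 1986.
\bibitem{inversion} M.~Carneiro, T.~Coquand, A.~Frabetti Mathieu, M.~Lennon-Bertrand, P.-A.~Melli\`es and S.~Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
\bibitem{coquand} T.~Coquand. Canonicity and normalization for dependent type theory. \emph{Theoret. Comput. Sci.} 777, 2019.
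\bibitem{gratzer} D.~Gratzer. Normalization for multimodal type theory. \emph{LICS}, 2022.
\bibitem{fitchtt} D.~Gratzer, E.~Cavallo, G.~A.~Kavvos, A.~Guatto and L.~Birkedal. Modalities and parametric adjoints. \emph{ACM Trans. Comput. Log.} 23, 2022.
\bibitem{howard} W.~A.~Howard. Hereditarily majorizable functionals of finite type. Appendix to \emph{Lecture Notes in Mathematics} 344, 1973.
\bibitem{lops} D.~R.~Licata, I.~Orton, A.~M.~Pitts and B.~Spitters. Internal universes in models of homotopy type theory. \emph{FSCD}, 2018.
\bibitem{transpension} A.~Nuyts and D.~Devriese. Transpension: the right adjoint to the Pi-type. arXiv:2008.08533.
\bibitem{riley} M.~Riley. A type theory with a tiny object. arXiv:2403.01939, 2024.
\bibitem{scott} D.~Scott. Data types as lattices. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{sp} M.~B.~Smyth and G.~D.~Plotkin. The category-theoretic solution of recursive domain equations. \emph{SIAM J. Comput.} 11, 1982.
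\bibitem{sa} J.~Sterling and C.~Angiuli. Normalization for cubical type theory. \emph{LICS}, 2021.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

We verify the laws for trees used in Section~\ref{sec:decide}. The associativity law is the analogue for possibly infinite trees of the counit associativity lemmas in the appendix of~\cite{riley}.

\begin{lemma}
Insertion is well defined on trees and satisfies~\eqref{eq:assoc} and~\eqref{eq:erase}.
\end{lemma}
\begin{proof}
Every recursive call in~\eqref{eq:keys}, including the nested ones, occurs below the root. Induction on $d$ therefore defines the first $d$ layers of $\omega[\kappa]$ from the first $d$ layers of $\omega$ and $\kappa$, compatibly as $d$ varies. We prove both laws up to depth $d$ by induction on $d$, for all trees and scopes at once.

For~\eqref{eq:assoc}, let $\tau$ be a key list for the part of $\Gamma,\Xi$ after $P$. Let $\omega$ lie over $P,\Theta$, where $\Theta$ is any further scope. We compare $\omega[\tau][\kappa]$ with $\omega[\tau[\kappa]]$ or $\omega[\kappa][\tau[\kappa]]$, as appropriate. At an operator, move its binders into $\Theta$ and use induction. At a variable $x\br\mu$, compare the keys at each lock $L$ after $x$.

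\emph{Case: $L$ lies in $P$ or $\Theta$.} Apply the induction hypothesis to $\mu_L$. Write $m$ for the common list of resulting keys at the locks of $\Theta$.

\emph{Case: $L$ is a lock of $\tau$.} The key on the left is $\tau_L[(\mu_M[\tau])_{M\in\Theta}][\kappa]$, and that on the right is $\tau_L[\kappa][m]$. If $\Xi$ is nonempty, they agree by the second form of the induction hypothesis. If $\Xi$ is empty, the first form shows that both are $\tau_L[\kappa[m]]$.

\emph{Case: $L$ lies in $\Delta$.} On each side, the key is $\kappa_L$ with that side's keys at the locks of $\Xi,\Theta$ inserted. On the left this is the definition. On the right it follows from the first form of the induction hypothesis. Those lists of keys agree by the previous cases.

For~\eqref{eq:erase}, operators are again immediate. At a variable, a surviving key is either $\delta_Z(\mu_L[\kappa])$ or $\delta_Z(\kappa_L[(\mu_M[\kappa])_{M\in\Xi}])$. Applying the induction hypothesis once in the first case and twice in the second gives the corresponding key on the other side.
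\end{proof}

\end{document}
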